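\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\pl}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Rtop}{R^{\mathrm{top}}}

\title{The Quartic Obstruction to Higher Spins in Flat Space\\
for an Arbitrary Unitary Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study whether the $1/\Box$ obstruction to higher-spin interactions in flat space can be removed by enlarging the spectrum. In any dimension $d\geq4$ we allow massless and massive particles, bosonic or fermionic, of any Young symmetry, with infinite towers at each mass. The quartic vertex may be any power series in derivatives, convergent or not. For a unitary theory in which each Poincar\'e representation occurs finitely many times we prove two statements. Every massless cubic coupling with a higher-spin leg has at least twice as many derivatives as its largest spin, and higher-spin gauge fields couple cubically to massive particles only through their linearised Weyl tensor. With infinite multiplicities the only further possibility is a multipole of order $s-1$ for a boson of spin $s$. We give a local action, gauge invariant to all orders, in which this multipole is non-zero.
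\end{abstract}

\section{Introduction}

Massless higher-spin (HS) fields in flat space admit many cubic couplings \cite{BBB,BBvD,Metsaev05}, and a long-standing problem is to decide which of them survive at quartic order. The question has content only once locality is imposed, because vertices containing $1/\Box$ can complete any cubic action \cite{BH}. For one spin-$s$ leg and three massless scalars, Taronna \cite{T11,T17} found that the quartic vertex retains poles proportional to products $g_{s,0,r}\,g_{r,0,0}$ of cubic couplings, with $r\leq s-2$ for coloured fields and $r\leq s-4$ for singlets (see also \cite{RT}). That analysis deals with massless symmetric fields and assumes that the sums over spins and derivatives converge uniformly. It leaves undecided whether the poles can be absorbed by adding more and more particles.

For massless particles in four dimensions the situation is now well understood. Following the four-particle test of \cite{BC}, McGady and Rodina \cite{MR} bounded the helicities in a cubic vertex by counting poles, and Elvang, Jones and Naculich \cite{EJN} obtained such bounds from a soft limit. Ponomarev \cite{P17} exhibited the obstruction in the light-cone gauge. The most complete treatment is that of Serrani \cite{Serrani}, who finds that unitary local HS theories contain only abelian couplings obeying triangle inequalities.

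With massive particles, or in higher dimensions, we know only of partial results. Weinberg's theorem \cite{Weinberg} constrains the leading soft term of a coupling and needs a non-trivial hard process. The Coleman--Mandula theorem \cite{CM} also needs non-trivial scattering, and it excludes infinite towers by assumption. Porrati's theorem \cite{Porrati} requires gravity. Factorisation with massive spinning particles \cite{AHH} has been used to exclude the gravitational dipole \cite{CHKL,FM}, and scalar point particles are known not to couple to chiral HS backgrounds \cite{IP}. In general dimension there are obstructions for particular vertices \cite{BBL} and particular mixed-symmetry fields \cite{BBC}.

In this note we treat general unitary spectra in every dimension $d\geq4$. A massless particle carries a representation of $\Spin(d-2)$ with highest weight $(s,\ell_2,\ldots)$, and we call $s$ its spin.\footnote{In $d=4$ the spin is the modulus of the helicity. In $d=4,5$ we set $\ell_2=0$.} We call the particle HS if
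\begin{equation}\label{HS}
s+|\ell_2|>2\,.
\end{equation}
This covers everything except scalars, spinors, vectors, $p$-forms, gravitini and gravitons. Suppose that the theory is unitary and local at quartic order, and that each Poincar\'e representation occurs finitely many times. These assumptions are made precise in section \ref{assumptions}. We prove the following.
\begin{itemize}
\item[\bf A.] \emph{A non-vanishing cubic amplitude of three massless particles, at least one of them HS, has a number of derivatives}\footnote{We count the mass dimension of the amplitude, so that each fermionic leg contributes $1/2$.}
\begin{equation}\label{resultA}
n\geq 2\max(s_1,s_2,s_3)\,.
\end{equation}
\item[\bf B.] \emph{Every cubic amplitude with a massless HS leg and at least one massive leg comes from a vertex that contains the HS field only through its linearised Weyl tensor.}
\end{itemize}
Neither gravity nor non-trivial scattering is assumed, and each mass level may contain infinitely many spins. The condition on multiplicities cannot be dropped, and we determine what happens without it.
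\begin{itemize}
\item[\bf C.] \emph{With infinite multiplicities {\bf A} still holds. The only term that can violate {\bf B} is of order $s-1$ in the momentum of a bosonic HS particle coupled to two particles of equal mass. For every Fronsdal field there is a local action, gauge invariant to all orders, in which this term is non-zero.}
\end{itemize}

The four-dimensional case of {\bf A} is the result of \cite{MR,EJN,Serrani}. We include a short proof because we need it for infinitely many species. To our knowledge {\bf A} for general spectra in $d\geq5$, {\bf B} and {\bf C} are new. The kinematics we use are four-point versions of the soft shifts of \cite{EJN,FM}. The main new step is in section \ref{solving}. It excludes commuting tensorial charges on an infinite tower of massive particles, which pole counting alone does not do.

Section \ref{noether} states the assumptions and reduces the problem to four-dimensional kinematics. Sections \ref{massless}, \ref{massive} and \ref{infinite} establish {\bf A}, {\bf B} and {\bf C} in turn. Section \ref{caveats} comments on convergence, on the light-cone gauge and on what is not covered. Appendix \ref{notation} fixes conventions and recalls the Borel--Weil theorem, and appendix \ref{curvature} relates multipoles to curvature couplings.

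\section{Noether procedure}\label{noether}

At quartic order one looks for a vertex $S^{(4)}$ such that
\begin{equation}
\delta^{(0)}S^{(4)}+\delta^{(1)}S^{(3)}\approx0\,,
\end{equation}
where $\approx$ denotes equality on the free mass shell. As explained in \cite{T11,T17}, this says that the amplitude
\begin{equation}
\cA=\mathcal{E}^{(4)}+S^{(4)}
\end{equation}
is invariant under the linearised gauge transformations, where $\mathcal{E}^{(4)}$ is the sum of the exchanges. We work with $\cA$ and with the three-point amplitudes of $S^{(3)}$, continued to complex momenta. All vertices are Lorentz invariant and the cubic ones are local. Parity is not assumed.

\subsection{Unitarity and locality}\label{assumptions}

Only two types of four-point amplitude will be needed. Type I has four massless legs, and we set $D_{\sf s}={\sf s}$, $D_{\sf t}={\sf t}$, $D_{\sf u}={\sf u}$. In type II a particle of mass $m>0$ and fixed momentum $p$ absorbs two massless particles of momenta $q_1,q_2$ and ends in any state of the same mass. There we set
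\begin{equation}
D_{\sf s}=-2p\cdot q_1\,,\qquad D_{\sf t}=-2q_1\cdot q_2\,,\qquad D_{\sf u}=-2p\cdot q_2\,.
\end{equation}
In both cases $D_{\sf s}+D_{\sf t}+D_{\sf u}=0$, and these are the only propagator denominators that vanish with the massless momenta. Our assumptions are the following.
\begin{itemize}
\item[(U)] \emph{Unitarity.} The one-particle states form a direct sum of unitary positive-energy representations of finite spin, with their antiparticles and the usual statistics. The cubic action is real, so the complex conjugate of a three-point amplitude is the amplitude of the conjugate states at momenta $-p_i^*$. The residue of an exchange is the product of two three-point amplitudes, summed over an orthonormal basis of physical states.
\item[(L)] \emph{Locality.} The amplitudes of types I and II have the form
\begin{equation}\label{local}
\cA=\frac{N_{\sf s}}{D_{\sf s}}+\frac{N_{\sf t}}{D_{\sf t}}+\frac{N_{\sf u}}{D_{\sf u}}+N_0\,.
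\end{equation}
The $N$'s are linear in each external wave function and are formal power series in the massless momenta. The first three terms are the exchanges with the indicated denominators. The term $N_0$ contains $S^{(4)}$ and the exchanges of all other masses.
\item[(F)] \emph{Finite multiplicities.} Each irreducible Poincar\'e representation occurs finitely many times.
\end{itemize}

\subsection{Four-dimensional kinematics}\label{fourd}

Let all momenta lie in a fixed four-dimensional Minkowski subspace, complexified, and write the massless ones as $\lambda_i\tl_i$. A massless representation $R$ decomposes under $\Spin(2)\times\Spin(d-4)$ into states of four-dimensional helicity $h$, with $|h|\leq s$. The exchanged momenta lie in the same subspace. The restricted amplitudes therefore factorise like those of a unitary four-dimensional theory in which $\Spin(d-4)$ is a flavour symmetry. For $d\geq5$ we write $\Rtop$ for the subspace with $h=s$. It is irreducible under $\Spin(d-4)$, with highest weight $(\ell_2,\ldots)$.

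The consequence of (L) that we use is that, for massless legs of definite helicity,
\begin{equation}\label{regular}
\cN\equiv D_{\sf s}D_{\sf t}D_{\sf u}\,\cA\quad\text{is a formal power series in the spinors }\lambda_i,\tl_i\,.
\end{equation}
To see this, build the wave functions from the vectors \eqref{pol}, the spinors $\lambda_i,\tl_i$, and constant vectors and spinors of $\Spin(d-4)$. Then $\cN=a/f^M$, where $a$ is a power series and $f=\prod_i\langle\eta\,i\rangle[\tilde\eta\,i]$. A change of the reference spinors $\eta,\tilde\eta$ is a gauge transformation, so also $\cN=a'/f'^M$ for a second, generic choice.

The kinematic variety in spinor space is a complete intersection, of dimension $12$ for type I and $7$ for type II. The loci where one spinor vanishes have dimension $10$ and $5$ respectively. Hence no component of $f=0$ lies in $f'=0$, and $f=f'=0$ has codimension two. The ring of formal power series on a complete intersection is Cohen--Macaulay, so $f^M,f'^M$ is a regular sequence. The relation $af'^M=a'f^M$ then implies that $f^M$ divides $a$, which is \eqref{regular}.

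On $D_{\sf s}=0$ we have $\cN=D_{\sf t}D_{\sf u}N_{\sf s}$, and similarly in the other channels. The restrictions of $\cN$ to the three channels are thus fixed by the cubic couplings.

\section{Locality and massless particles}\label{massless}

\subsection{Helicity couplings}

Let $X,Y,Z,\ldots$ run over an orthonormal basis of massless states of definite helicity. When the three $\lambda_i$ are parallel, Lorentz invariance fixes the cubic amplitude to be \cite{BC}
\begin{equation}\label{three}
g_{XYZ}\,[12]^{\,n-2h_Z}\,[23]^{\,n-2h_X}\,[31]^{\,n-2h_Y}\,,\qquad n=h_X+h_Y+h_Z\,.
\end{equation}
The integer $n\geq0$ is the number of derivatives. When the three $\tl_i$ are parallel, the conjugate states $\bar X,\bar Y,\bar Z$ have the analogous amplitude in angle brackets. By (U) its coefficient is $g^*_{XYZ}$, up to a phase that depends only on the helicities.

Fix $n$, and consider the part of mass dimension $2n-2$ of the amplitude with legs $(1,2,3,4)=(X,Y,\bar X,\bar Y)$. We evaluate it on the family
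\begin{equation}\label{slice}
\begin{aligned}
\lambda_1&=(x,y)\,,&\lambda_2&=(1,0)\,,&\lambda_3&=(0,1)\,,&\lambda_4&=(-1,-1)\,,\\
\tl_1&=(1,0)\,,&\tl_2&=(-x,1)\,,&\tl_3&=(-y,1)\,,&\tl_4&=(0,1)\,.
\end{aligned}
\end{equation}
Momentum is conserved, and $({\sf s},{\sf t},{\sf u})\propto(-y,\,x,\,y-x)$.

Since the total helicity is zero, $\cN$ has degree $n+2$ in the square brackets. The rescaling $(x,y)\to\tau(x,y)$ is obtained by acting with $\mathrm{diag}(\tau,1)$ on all $\tl_i$, followed by $(\lambda_1,\tl_1)\to(\tau\lambda_1,\tl_1/\tau)$. These operations multiply $\cN$ by $\tau^{n+2}$ and $\tau^{-2h_X}$. By \eqref{regular},
\begin{equation}\label{degree}
\cN(x,y)\ \text{is a homogeneous polynomial of degree}\ n+2-2h_X\,.
\end{equation}
On each of the lines $y=0$, $x=0$ and $x=y$, away from the origin, leg 1 enters a vertex \eqref{three} whose three square brackets are non-zero. The other vertex has three non-zero angle brackets. Because the total helicity vanishes, both vertices have $n$ derivatives, and this fixes the exchanged helicity. Up to non-zero factors,
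\begin{subequations}\label{residues}
\begin{align}
\cN|_{y=0}&\propto\sum_Z|g_{XYZ}|^2\,,&h_Z&=n-h_X-h_Y\,,\label{ress}\\
\cN|_{x=0}&\propto\sum_Z g_{X\bar XZ}\,g^*_{\bar YYZ}\,,&h_Z&=n\,,\label{rest}\\
\cN|_{x=y}&\propto\sum_Z|g_{X\bar YZ}|^2\,,&h_Z&=n-h_X+h_Y\,.\label{resu}
\end{align}
\end{subequations}

Suppose that $g_{XYZ}\neq0$. Then $\cN\neq0$ by \eqref{ress}, so its degree is non-negative and $h_X\leq n/2+1$. The same holds for the other two legs. As the helicities add up to $n$, every leg of a non-zero coupling obeys
\begin{equation}\label{weak}
-2\leq h\leq\frac n2+1\,.
\end{equation}

Now let $n\geq3$. A leg of helicity $n$ violates \eqref{weak}, so \eqref{rest} vanishes and $x$ divides $\cN$. This gives $2h_X\leq n+1$. If equality holds, then $\cN=cx$ with $c\neq0$. By \eqref{resu} there is then a non-zero coupling $g_{X\bar YY'}$ with
\begin{equation}
h_{Y'}=h_Y+\frac{n-1}2\,.
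\end{equation}
We can repeat the argument with $Y'$ in place of $Y$, keeping $X$ and $n$. This produces non-zero couplings with arbitrarily large helicity, contradicting \eqref{weak}. Hence $2h_X\leq n$, and likewise for the other legs:
\begin{equation}\label{strong}
n\geq3\quad\Longrightarrow\quad0\leq h\leq\frac n2\ \text{ on all three legs.}
\end{equation}

In $d=4$ a coupling with a HS leg has $n\geq3$ by \eqref{weak}, and \eqref{strong} gives {\bf A}.

\subsection{Generic dimension}\label{generic}

For $d\geq5$ we must show that the helicity components detect the full spin of each leg. Generic momenta of three massless particles span a null two-plane. By Witt's theorem a complex Lorentz transformation brings them into the four-dimensional subspace with parallel $\lambda_i$. At such momenta an $n$-derivative amplitude is a trilinear form $M$ on $R_1\otimes R_2\otimes R_3$. It is invariant under $\Spin(d-4)$ and supported on $h_1+h_2+h_3=n$.

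Let $e\in\C^{d-4}$ be orthogonal to the four-dimensional subspace. The Lorentz generator $p_j\wedge e$ annihilates all three momenta. On leg $j$ it is a little-group translation and acts trivially. For $i\neq j$, the vector $p_j$ is a non-zero multiple of $\ve_i^-$ modulo $p_i$. On leg $i$ the generator therefore acts as a non-zero multiple of $E_e=\ve^-\wedge e$, which lowers the helicity by one. Invariance of $M$ gives
\begin{equation}\label{move}
M(E_ev_1,v_2,v_3)=c\,M(v_1,E_ev_2,v_3)=c'M(v_1,v_2,E_ev_3)\,,\qquad c,c'\neq0\,.
\end{equation}
The operators $E_e$ generate $R_1$ from $\Rtop_1$, and \eqref{move} moves them off the first leg. So a non-zero $M$ has a non-zero component with $h_1=s_1$. The same is true for each of the other legs. By \eqref{strong}, this proves \eqref{resultA} whenever $n\geq3$.

It remains to show that $n\geq3$ if leg 1 is HS. For $d=5$ this follows from \eqref{weak} applied to the component with $h_1=s_1>2$.

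For $d\geq6$ let $h'$ be the angular momentum in a two-plane of the extra dimensions. Choose $e$ null in that plane, so that $E_e$ lowers both $h$ and $h'$ by one. Then $E_e$ is the lowering operator of an $sl(2)$ with spin projection $(h+h')/2$. For a suitable orientation of the plane, $\Rtop_1$ contains a vector $v_1$ with $h'=|\ell_2|$. This vector is the top of a multiplet of spin $j_1=(s_1+|\ell_2|)/2$. Since $\Rtop_1$ is irreducible under $\Spin(d-4)$, the form $M(v_1,\cdot\,,\cdot)$ is non-zero. Hence
\begin{equation}
M(v_1,E_e^{\,\alpha}v_2,E_e^{\,\beta}v_3)\neq0
\end{equation}
for some $\alpha,\beta$ and some tops $v_2,v_3$ of multiplets of spins $j_2,j_3$. By \eqref{move} all the lowering operators can be put on leg 2, or all on leg 3. Therefore $\alpha+\beta\leq2\min(j_2,j_3)$. Using $\sum h_i=n$ and $\sum h_i'=0$ we find
\begin{equation}
\frac n2=j_1+j_2+j_3-\alpha-\beta\geq j_1\,.
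\end{equation}
Thus $n\geq s_1+|\ell_2|>2$, which completes the proof of {\bf A}.

We record for later use that, in any dimension, \emph{the amplitude \eqref{three} is a polynomial in the square brackets whenever one of its legs belongs to a HS particle.}

For Fronsdal fields the $s$-$0$-$r$ vertex has $s+r$ derivatives. So for $s>2$ each coupling $g_{s,0,r}$ with $r\neq s$ must vanish separately. This includes $g_{4,0,0}$, which the singlet $4$-$0$-$0$-$0$ analysis of \cite{T17} allows when $g_{0,0,0}=0$. More generally, among the parity-even vertices of Fronsdal fields, \eqref{resultA} selects exactly class I of \cite{JT}. These are the vertices that deform none of the gauge transformations.

\section{Locality and massive particles}\label{massive}

Fix a HS particle $\phi$ of spin $s$. If its two partners in a vertex have different masses, {\bf B} holds for kinematic reasons, as recalled in appendix \ref{curvature}. We therefore consider partners of the same mass $m>0$. We will show that the amplitude vanishes as the $s$-th power of the momentum of $\phi$.

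\subsection{Multipoles and charges}\label{charges}

Let $p$ be the rest-frame momentum and $K=\Spin(d-1)$. Let $\cD$ be the space of finite linear combinations of the states of mass $m$ at rest. We identify the states at a nearby on-shell momentum $p'$, or at any real one, with $\cD$ through the pure boost $L(p')$.

Write $V(p';q,\ve)$ for the amplitude with which a particle of momentum $p'$ absorbs a state $\ve$ of $\phi$, or of its antiparticle, with momentum $q$. It is a matrix on $\cD$, defined for $p'\cdot q=0$. In the rest frame $q$ is a null vector of $\C^{d-1}$, and we expand
\begin{equation}\label{multipoles}
V(p;q,\ve)=\sum_{j}T_j(q,\ve)\,,\qquad j\geq0\,,\quad s-j\in\mathbb{Z}\,.
\end{equation}
The multipole $T_j$ has degree $j$ in $q$, with a fermionic wave function counting as $1/2$. Its components form a finite-dimensional representation of $K$, so by (F) it maps $\cD$ to itself. Products of $V$'s are thus well defined order by order in the momenta.

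Assume that $V\neq0$, and let $k$ be the lowest order in \eqref{multipoles}. Our aim is to prove $k\geq s$. We first arrange the leading multipole into a representation of $G=\Spin(d,\C)$.

Fix $\tl$, and let $\Pi=\{\lambda\tl:\lambda\in\C^2\}$ be the corresponding null plane. For $v\in\Rtop$ and $g\in G$ consider the family of states $g|\lambda,\tl,v\rangle$, whose momenta fill $g\Pi$.\footnote{In $d=4$ this describes helicity $+s$. Helicity $-s$ is treated throughout by exchanging dotted and undotted spinors.} To any vector $w$ we associate a spinor $\lambda_w$ by
\begin{equation}
\langle\lambda\,\lambda_w\rangle=-2\,w\cdot g(\lambda\tl)\qquad\text{for all }\lambda\,.
\end{equation}
The state with $\lambda=\tau\lambda_{p'}$ has momentum orthogonal to $p'$. A multipole of order $j$ and helicity $s$ scales as $\tau^{j-s}$, so we can define an operator $Q$ by
\begin{equation}\label{defQ}
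V\big(p';\,g|\tau\lambda_{p'},\tl,v\rangle\big)=\tau^{k-s}\big[\,Q(p';g,v)+O(\tau)\,\big]\,.
\end{equation}

Let $P\subset G$ be the parabolic subgroup that preserves $\Pi$. It acts on these data as follows. Its unipotent radical, generated by $\Pi\wedge\Pi^\perp$, fixes every momentum in $\Pi$ and can only raise the helicity. It therefore fixes the states $|\lambda,\tl,v\rangle$. The factor $SL(2)$ relabels $\lambda$ and leaves $Q$ unchanged, and $\Spin(d-4)$ acts on $v$. Finally $\tl\to t\tl$ also sends $\lambda_{p'}\to t\lambda_{p'}$, and so multiplies $Q$ by $t^{2k}$. Hence
\begin{equation}
Q(p';g\gamma,v)=Q(p';g,\gamma v)\,,\qquad\gamma\in P\,,
\end{equation}
where $\Rtop$ is regarded as the irreducible $P$-module of highest weight $(k,k,\ell_2,\ldots)$.

The matrix elements of $Q$ are holomorphic in $g$ except where $g\Pi\subset p'^\perp$. That set has codimension two, and is empty for $d=4$. By Hartogs' theorem they extend to all of $G$. The Borel--Weil theorem of appendix \ref{notation} then gives
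\begin{equation}
Q(p';g,v)=Q_{gv}(p')\,,
\end{equation}
where $Q_\zeta$ is linear in a vector $\zeta$ of the Lorentz representation with highest weight $(k,k,\ell_2,\ldots)$. Let $W$ be the sum of these representations for $\phi$ and for its antiparticle. We call the operators $Q_\zeta$, $\zeta\in W$, the charges. They have three properties.
\begin{itemize}
\item[(i)] $Q_\zeta(p')=Q_{L(p')^{-1}\zeta}(p)$. This is Lorentz covariance of \eqref{defQ}. The Wigner rotation of the final state is $1+O(\tau)$ and does not affect the leading term.
\item[(ii)] The $Q_\zeta(p)$ and the $T_k(q,\ve)$ span the same space of operators. Indeed, for generic $g$ the operator $Q_{gv}(p)$ is a value of $T_k$, and the vectors $gv$ span $W$. Conversely, fix $q$. The null planes through $q$ that are not orthogonal to $p$ are dense among all null planes through $q$. Their top-helicity states therefore span the irreducible little-group representation.
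\item[(iii)] For each $\zeta$ there is a $\zeta'\in W$ such that $Q_\zeta(p')^\dagger=Q_{\zeta'}(p')$ for all real $p'$. Indeed, conjugating the family $g|\lambda,\tl,v\rangle$ gives a top-helicity family of the antiparticle for the plane $(g\Pi)^*$, independently of $p'$. The claim then follows from the reality of the cubic action, applied to \eqref{defQ}.
\end{itemize}

\subsection{The Compton amplitude}

We now impose \eqref{regular} on an amplitude of type II. Take $g=1$ and a null vector $q=\mu\tilde\mu$ with $p\cdot q=0$, generic in the sense that
\begin{equation}
\kappa\equiv\langle\lambda_p\,\lambda_q\rangle\neq0\,.
\end{equation}
Note that $\lambda_q$ is proportional to $\mu$. Leg 1 is the state $|\lambda,\tl,v\rangle$, and leg 2 is any helicity state $\ve$ of $\phi$ or of its antiparticle. Their momenta are
\begin{equation}\label{slice2}
q_1=\lambda\tl\,,\qquad q_2=\mu\,(\tilde\mu+z\tl)\,,\qquad z=-\frac{\langle\lambda\,\lambda_{p+q}\rangle}{\langle\mu\,\lambda_p\rangle}\,.
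\end{equation}
The denominators are then linear in $\lambda$:
\begin{equation}
D_{\sf s}=\langle\lambda\,\lambda_p\rangle\,,\qquad D_{\sf t}=\langle\lambda\,\lambda_q\rangle\,,\qquad D_{\sf u}=-\langle\lambda\,\lambda_{p+q}\rangle\,.
\end{equation}
They add up to zero, so the final particle is on shell for every $\lambda$.

The helicities tie the degree of $\cN$ in $\tl_1$ to its degree in $\lambda_1$, and likewise for leg 2. On \eqref{slice2}, $\cN$ is therefore a well-defined formal series in $\lambda$ and in the scale of $\tilde\mu$. The equations below hold order by order in that scale.

On the lines $\lambda=\tau\lambda_p$ and $\lambda=\tau\lambda_{p+q}$ we have $D_{\sf s}=0$ and $D_{\sf u}=0$ respectively. On both of them $D_{\sf t}=\tau\kappa$. Factorisation and \eqref{defQ} give
\begin{subequations}\label{lines}
\begin{align}
\cN|_{\lambda=\tau\lambda_p}&=-\kappa^2\,\tau^{k-s+2}\,\big[\,V(p;q,\ve)\,Q_v(p)+O(\tau)\,\big]\,,\label{lines1}\\
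\cN|_{\lambda=\tau\lambda_{p+q}}&=-\kappa^2\,\tau^{k-s+2}\,\big[\,(-1)^{2s}\,Q_v(p+q)\,V(p;q,\ve)+O(\tau)\,\big]\,.
\end{align}
\end{subequations}
The sign comes from reversing the order in which the two massless particles are absorbed.

On the third line, $\lambda=\tau\mu$, we have $D_{\sf t}=0$ and $z=-\tau$. The exchanged massless particle has momentum $q_1+q_2=q$, so its coupling to the massive line does not depend on $\tau$. The other vertex is of the form \eqref{three} and has a HS leg. By section \ref{generic} it is a polynomial in the square brackets, and hence in $\tau$. Consequently $\cN=-D_{\sf s}^2N_{\sf t}=O(\tau^2)$ on this line.

It follows that $\cN$ has no term of order zero in $\lambda$, and that its linear term vanishes where $D_{\sf t}$ does:
\begin{equation}
\cN=c\,D_{\sf t}+O(\lambda^2)\,,
\end{equation}
with $c$ independent of $\lambda$. Both left-hand sides of \eqref{lines} thus equal $c\kappa\tau+O(\tau^2)$. Comparing powers of $\tau$ we obtain, for $\zeta=v$,
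\begin{align}
V(p;q,\ve)\,Q_\zeta(p)&=0&&\text{if }k\leq s-2\,,\label{kill}\\
V(p;q,\ve)\,Q_\zeta(p)&=(-1)^{2s}\,Q_\zeta(p+q)\,V(p;q,\ve)&&\text{if }k=s-1\,.\label{ward}
\end{align}

These identities extend to all $q$, $\ve$ and $\zeta\in W$ in $d$ dimensions. For given $q$ and generic $g$ one has $\kappa\neq0$, so $p$, $q$ and $g\Pi$ span a non-degenerate four-dimensional space. By Witt's theorem a complex rotation fixing $p$ maps this space to the standard one, and $g\Pi$ to $\Pi$. The identities are covariant under such rotations. They therefore hold for $\zeta=gv$ with $g$ generic, and these vectors span $W$.

\subsection{Solving the constraints}\label{solving}

In this subsection $Q_\zeta$ stands for $Q_\zeta(p)$. By (ii) the charges do not all vanish. By (ii) and (iii) the span of the $T_k$ contains every $Q_\zeta^\dagger$.

If $k\leq s-2$, the lowest order of \eqref{kill} is $T_kQ_\zeta=0$. Then $Q_\zeta^\dagger Q_\zeta=0$ and all charges vanish, which is a contradiction. If $k=s-1$ and $\phi$ is a fermion, the lowest order of \eqref{ward} gives $Q_\zeta^\dagger Q_\zeta+Q_\zeta Q_\zeta^\dagger=0$, with the same conclusion.

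There remains the case of a boson with $k=s-1\geq1$. The lowest order of \eqref{ward} now says only that the charges commute. On an infinite tower of spins non-zero commuting tensor operators do exist, for example multiplication by spherical harmonics on functions on a sphere. We therefore need the next order.

By (i) and (iii), the Hermitian functions $p'\mapsto Q_\zeta(p')$ form a real finite-dimensional representation of the Lorentz group. It contains no singlet, because $k\geq1$. Choose a basis $Q_A$ in which rotations act by antisymmetric matrices and boosts by real symmetric matrices $B_i$, so that
\begin{equation}
Q_A(p+q)=Q_A+\frac1m\,q^i\,(B_iQ)_A+O(q^2)\,.
\end{equation}
The terms of order $s-1$ and $s$ in \eqref{ward} give
\begin{equation}\label{algebra}
[Q_A,Q_B]=0\,,\qquad[T_s(q,\ve),Q_A]=\frac1m\,q^i\,(B_iQ)_A\,T_{s-1}(q,\ve)\,.
\end{equation}
By (ii), $T_{s-1}$ is a linear combination of charges. The right-hand side of the second equation therefore commutes with all $Q_A$. For any polynomial $f$ we obtain
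\begin{equation}\label{derivation}
[T_s(q,\ve),f(Q)]=\frac1m\,q^i\,({\sf B}_if)(Q)\;T_{s-1}(q,\ve)\,,\qquad{\sf B}_i=\sum_A(B_iQ)_A\frac{\pl}{\pl Q_A}\,.
\end{equation}

Consider the rotation-invariant operator
\begin{equation}\label{I}
I=\sum_AQ_A^2\,.
\end{equation}
It is non-negative and non-zero. It preserves the space of all states in a given representation of $K$, and this space is finite-dimensional by (F). Hence $I$ has an eigenvalue $c>0$. The corresponding eigenspace $\cD_c\subset\cD$ is preserved by the charges. We claim that
\begin{equation}\label{claim}
f(Q)=0\ \text{on}\ \cD_c\quad\Longrightarrow\quad({\sf B}_if)(Q)=0\ \text{on}\ \cD_c\,.
\end{equation}

If $f(Q)$ vanishes on $\cD_c$, so does its adjoint. The left-hand side of \eqref{derivation} then has zero matrix elements between states of $\cD_c$. The right-hand side preserves $\cD_c$, so it vanishes there:
\begin{equation}\label{product}
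q^i\,({\sf B}_if)(Q)\;T_{s-1}(q,\ve)=0\quad\text{on}\ \cD_c\,.
\end{equation}
To remove the factor $T_{s-1}$, let $\mathcal{C}$ be the commutative algebra generated by the charges on $\cD_c$. It has no nilpotent elements, since $a^2=0$ implies $(a^\dagger a)^2=0$ and hence $a=0$. By the Nullstellensatz, an element of $\mathcal{C}$ is zero if it is annihilated by every unital homomorphism $\chi:\mathcal{C}\to\C$.

For any such $\chi$ we have $\chi(I)=c\neq0$. By (ii), $\chi(T_{s-1}(q,\ve))$ is then non-zero for some $(q,\ve)$, and so for an open set of null vectors $q$. An open subset of the null cone spans $\C^{d-1}$ when $d\geq4$. Thus \eqref{product} gives $\chi\big(({\sf B}_if)(Q)\big)=0$ for all $i$, which proves \eqref{claim}.

Now apply \eqref{claim} twice to $f=I-c$. Since $B_i$ is symmetric,\footnote{This is the convexity of the norm along non-compact directions, familiar from \cite{KN}.}
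\begin{equation}
0={\sf B}_i^2\,I=4\sum_A(B_iQ)_A^2\quad\text{on}\ \cD_c\,,\qquad\text{for each }i\,.
\end{equation}
The operators $(B_iQ)_A$ are Hermitian, so they all vanish on $\cD_c$. The boosts generate the Lorentz algebra and there is no singlet, so the $B_i$ have no common kernel and $\sum_iB_i^2$ is invertible. Hence all $Q_A$ vanish on $\cD_c$, contradicting $c>0$.

Every case with $k<s$ is now excluded, and we conclude that
\begin{equation}\label{resultB}
T_j=0\qquad\text{for all }j<s\,.
\end{equation}
Appendix \ref{curvature} shows that such an amplitude comes from a vertex built on the Weyl tensor. This proves {\bf B}.

\section{Infinite multiplicities}\label{infinite}

Assumption (F) was used in two ways. It made the sums over intermediate states finite, and it provided an eigenvector of \eqref{I}. Let us now allow arbitrary multiplicities. To give a meaning to factorisation we require that the sums over massless states converge. We also require that, at each non-zero mass, the multipoles preserve a dense rotation-invariant space $\cD$ of finite-spin states.

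The proofs above then hold unchanged up to and including \eqref{algebra}. Thus {\bf A} remains true, $T_j=0$ for $j\leq s-2$, and $T_{s-1}=0$ for fermions. This is the first part of {\bf C}. We now show that the remaining multipole does occur.

Let $\phi(x,u)$ be a Fronsdal field of spin $s$ \cite{Fronsdal}, with $\delta\phi=u\cdot\pl_x\,\xi$. Let $\mathcal{O}$ be the orbit of a non-zero real bivector $b^{\mu\nu}$ under the connected Lorentz group. As a coadjoint orbit it has an invariant positive measure $d\nu(b)$. For $b\in\mathcal{O}$ define
\begin{equation}
\Delta_b=b^{\mu\nu}\,\pl_{x^\mu}\pl_{u^\nu}\,,\qquad A_\mu(x,b)=\pl_{u^\mu}\,\Delta_b^{\,s-1}\,\phi\,,\qquad\alpha(x,b)=\Delta_b^{\,s-1}\,\xi\,.
\end{equation}
Both $A_\mu$ and $\alpha$ are independent of $u$. The field $A_\mu$ is a connection with $s-1$ derivatives, of the kind introduced by de Wit and Freedman \cite{dWF}. Antisymmetry of $b$ gives $[\Delta_b,u\cdot\pl_x]=0$, and therefore
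\begin{equation}
\delta A_\mu=\pl_\mu\alpha\,.
\end{equation}
For each $b$, then, $A_\mu$ transforms as a Maxwell potential. Introduce a complex field $\Phi(x,b)$ and the action
\begin{equation}\label{model}
S=S_{\rm Fronsdal}[\phi]-\int d^dx\int_{\mathcal{O}}d\nu(b)\,\Big[\,\big|(\pl_\mu-ieA_\mu)\Phi\big|^2+m^2|\Phi|^2\,\Big]\,.
\end{equation}
It is exactly invariant under $\delta\phi=u\cdot\pl_x\,\xi$ and $\delta\Phi=ie\,\alpha\,\Phi$. It is Poincar\'e invariant, with the Lorentz group acting on both $x$ and $b$. It is real, and it ends with a quartic vertex containing $2s-2$ derivatives.

The states of $\Phi$ at rest form the Hilbert space $L^2(\mathcal{O})$, together with a copy for the antiparticles. Since $K$ is compact, this space is a direct sum of finite-spin representations, all of mass $m$ and positive norm. The theory thus satisfies (U) and (L), with $\cD$ the smooth compactly supported functions of finite spin. For a polarisation $(\ve\cdot u)^s$, the leading multipole is multiplication by the function
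\begin{equation}
T_{s-1}(q,\ve)\;\propto\;e\,(\ve\cdot p)\,\big(b^{\mu\nu}q_\mu\ve_\nu\big)^{s-1}\,.
\end{equation}
It is non-zero because $\mathcal{O}$ spans the space of bivectors. This completes the proof of {\bf C}.

The example also shows how the argument of section \ref{solving} is avoided. The charges act as polynomials in $b$, and so commute. The multipole $T_s$ contains the generator of boosts on $\mathcal{O}$, which accounts for \eqref{algebra}. The operator $I$ is a non-constant polynomial on $\mathcal{O}$ and has no eigenvectors.

Matter fields in unitary representations of the Lorentz group are an old way of obtaining tensorial charges \cite{BF}, lying outside the hypotheses of \cite{CM}. In \eqref{model} such charges are gauged by a single Fronsdal field. The gauge algebra is abelian, and the model contains no gravity.

\section{Some caveats}\label{caveats}

\subsubsection*{Convergence}

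Assumption (L) requires each Taylor coefficient in \eqref{local} to be finite, once all exchanges and the quartic vertex have been added. It does not require the series to converge anywhere, since every step above works at a fixed order in the momenta. Improvement terms in the cubic action change \eqref{local} only by contact terms and play no role. We do not consider prescriptions that resum contact terms into a pole at zero momentum. Their result is itself a $1/\Box$ vertex.

\subsubsection*{Light-cone}

The covariant formulation entered section \ref{massless} only through \eqref{regular}. In particular, \eqref{three} includes the four-dimensional light-cone vertices that have no Fronsdal counterpart. The light-cone consistency conditions are equivalent to Lorentz invariance of the amplitude \cite{P16}. Suppose that at each order the vertices are polynomial, apart from inverse powers of $p_i^+$ and $p_i^++p_j^+$. The argument of section \ref{fourd} then applies with $f$ the product of these factors, and with $f'$ defined by a second light-cone direction. The additional loci $p_i+p_j=0$ also have codimension two. Hence no unitary enlargement of the spectrum, massive or massless, makes the parity-invariant couplings of \cite{Metsaev91} local at quartic order.

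\subsubsection*{What is not covered}

Positivity is essential, so the results do not apply to chiral or quasi-chiral theories \cite{PS,Serrani}. Continuous-spin particles and continuous mass spectra lie outside (U).

Statements {\bf A} and {\bf B} are necessary conditions. Each vertex allowed by {\bf B}, and each vertex allowed by {\bf A} in $d=4$, can be written with Weyl tensors for all its gauge fields. Taken on its own it is then consistent to all orders. For massless mixed-symmetry fields in $d\geq5$ we have not examined whether every vertex obeying \eqref{resultA} can be completed. If gravity is present, the further restrictions of \cite{Weinberg,Porrati} apply.

\section{Summary and conclusions}

We have shown that the quartic obstruction of \cite{T11,T17} cannot be removed by any unitary choice of additional finite-spin particles, in any dimension $d\geq4$. A local quartic vertex requires $n\geq2\max(s_1,s_2,s_3)$ in every massless cubic coupling with a HS leg, whatever the statistics and Young symmetry of the fields.

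For massive matter with finite multiplicities, locality removes all multipoles of order less than $s$, of which Weinberg's coupling is the lowest. This holds even when a mass level contains infinitely many spins, and it leaves only couplings to the Weyl tensor. With infinite multiplicities the bosonic multipole of order $s-1$ is the single exception, and the action \eqref{model} realises it for Fronsdal fields to all orders.

\appendix

\section{Notation and conventions}\label{notation}

The metric is mostly plus and all massless momenta are incoming, with ${\sf s}=-(p_1+p_2)^2$, ${\sf t}=-(p_1+p_3)^2$ and ${\sf u}=-(p_1+p_4)^2$. Symmetric tensors are written as $\phi(x,u)=\frac1{s!}\,\phi_{\mu_1\ldots\mu_s}u^{\mu_1}\cdots u^{\mu_s}$.

The brackets $\langle ij\rangle$ and $[ij]$ are the determinants of $(\lambda_i,\lambda_j)$ and $(\tl_i,\tl_j)$. An amplitude with a leg of helicity $h$ is multiplied by $t^{-2h}$ under $(\lambda,\tl)\to(t\lambda,\tl/t)$. Up to normalisation the polarisation vectors are
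\begin{equation}\label{pol}
\ve_i^+=\frac{\eta\,\tl_i}{\langle\eta\,i\rangle}\,,\qquad\ve_i^-=\frac{\lambda_i\,\tilde\eta}{[\tilde\eta\,i]}\,.
\end{equation}

We use the Borel--Weil theorem in the following form \cite{Bott}. Let $G$ be a connected complex semisimple group, $P$ a parabolic subgroup and $E$ an irreducible $P$-module of highest weight $\Lambda$. Consider the holomorphic functions $F(g,v)$ on $G\times E$ that are linear in $v$ and obey $F(g\gamma,v)=F(g,\gamma v)$ for $\gamma\in P$. If $\Lambda$ is not dominant, they all vanish. If $\Lambda$ is dominant, $E$ embeds in the irreducible $G$-module $W_\Lambda$, and the functions are exactly $F(g,v)=w(gv)$ with $w\in W_\Lambda^*$.

\section{Multipoles and curvature couplings}\label{curvature}

The linearised curvature of a massless field is obtained by taking one curl on each column of its Young diagram \cite{dWF,BB}. It is gauge invariant, and on shell it reduces to the Weyl tensor $C(q,\ve)$. In the counting of \eqref{multipoles} this tensor has degree $s$. At fixed $q\neq0$ it is an injective linear function of the physical state $\ve$.

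\paragraph{Different masses.} Let $p$ be the momentum of one partner of the massless particle. If the partners have different masses, $p\cdot q$ is a non-zero constant. Contracting one index in each column of $C$ with $p$ gives a power of $p\cdot q$ times the potential, in the gauge where the latter is transverse to $p$. Substituting this potential into the amplitude expresses it locally in terms of $C$.

\paragraph{Equal masses.} We first show that every multipole of order $j\geq s$ has the form
\begin{equation}\label{TC}
T_j(q,\ve)=\mathcal{T}_j\cdot\big(q^{\otimes(j-s)}\otimes C(q,\ve)\big)\,,
\end{equation}
with $\mathcal{T}_j$ a constant $K$-covariant tensor operator. We treat one irreducible little-group representation $R$ at a time.

The stabiliser of the line through $q$ in the complexified rotation group is parabolic. Its unipotent radical consists of little-group translations and acts trivially on $R$. Under $\Spin(d-3)$, the representation $R$ is a sum of pairwise inequivalent irreducible pieces $R_\sigma$. By the Borel--Weil theorem, the functions of degree $j$ that are linear in $\ve\in R_\sigma$ form an irreducible $K$-module $\Gamma_\sigma$ or vanish. The non-zero $\Gamma_\sigma$ are pairwise inequivalent.

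The linear functions of $q^{\otimes(j-s)}\otimes C$ form a submodule of $\bigoplus_\sigma\Gamma_\sigma$, which must be the sum of some of the $\Gamma_\sigma$. If one were missing, $C$ would vanish on $R_\sigma$, contradicting injectivity. So all of them occur, and complete reducibility allows a covariant choice of $\mathcal{T}_j$. This proves \eqref{TC}.

Now fix the two massive particles. The complex mass shell is a closed Lorentz orbit, whose stabiliser is the complexified rotation group. The matrix elements of $\mathcal{T}_j$ are therefore the rest-frame value of a Lorentz-covariant bilinear $J$ in the two fields that is polynomial in the momentum. The vertex $J\cdot\pl^{\,j-s}C$ reproduces $T_j$ up to multipoles of higher order. We subtract it and repeat. The process ends because a multipole of order $j$ changes a component of the angular momentum by $j$, so $j$ cannot exceed the sum of the two spins. Every amplitude obeying \eqref{resultB} thus comes from a finite sum of vertices built on the Weyl tensor.

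\end{document}
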